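\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\title[Degeneracy loci of log-one-forms]{Logarithmic Kodaira dimension and a Lefschetz theorem for degeneracy loci of log-one-forms}
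\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
In this paper, we strengthen C. Wei's theorem on the existence of zeros of log-one-forms \cite{W17}, which extends that of M. Popa and C. Schnell \cite{PS14}, to a weak Lefschetz theorem. For a log-smooth pair $(X,D)$ and a linear subspace
$$W\subset V:=H^0\left(X,\Omega^1_X(\log D)\right),$$
the \emph{degeneracy locus} $\Sigma(W)$ is the union of the zero-loci of the non-zero members of $W$. A \emph{log-form} of degree $j$ is a global section of $\Omega^j_X(\log D)$.

\begin{theorem}\label{T:general type}
If $(X,D)$ is a projective log-smooth pair of log-general type, then no non-zero log-form of degree less than $\dim W$ restricts to zero on $\Sigma(W)$.
\end{theorem}

For an arbitrary logarithmic Kodaira dimension, the statement is the following.

\begin{theorem}\label{T:Lefschetz}
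Let $(X,D)$ be a projective log-smooth pair, $W\subset V$ any subspace, and
$$j<\dim W-\left(\dim X-\kappa(X,D)\right).$$
Then no non-zero log-form of degree $j$ restricts to zero on $\Sigma(W)$.
\end{theorem}

The constant function $1$ restricts to zero only on the empty set. So the case $j=0$ is exactly \cite[Theorem 2]{W17}: if $\Sigma(W)=\emptyset$, then $\dim W\leq \dim X-\kappa(X,D)$. The range of $j$ is optimal, and log-forms cannot be replaced by arbitrary cohomology classes (Remarks \ref{R:sharp} and \ref{R:topology}). Restriction is understood in the logarithmic sense, as follows.

\begin{definition}\label{D:restriction}
Let $\Gamma\subset X$ be irreducible and closed, and let $x\in\Gamma$ be general. Let $T^{\log}_x\Gamma$ be the preimage of $T_x\Gamma$ under $T_X(-\log D)|_x\to T_xX$. A log-form \emph{restricts to zero} on a closed set $\Sigma$ if it is zero on $T_x^{\log}\Gamma$ for every irreducible closed $\Gamma\subset\Sigma$. We write $\rk_W\Gamma$ for the rank of $W\to (T^{\log}_x\Gamma)^*$.
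\end{definition}

When $D=0$, restricting to zero just means vanishing as a form on the smooth locus of $\Sigma$.

Our method also removes the non-vanishing hypothesis from Wei's inequality. For $\Gamma$ as above, let $W_\Gamma\subset W$ be spanned by the kernels of $W\to\Omega^1_X(\log D)|_x$, where $x$ runs over the open subset of $\Gamma$ on which this map has the largest rank. Let $W^\natural$ be the sum of the $W_\Gamma$ over all $\Gamma$ with $\rk_W\Gamma\geq\rk_WX-1$.

\begin{theorem}\label{T:inequality}
For every projective log-smooth pair $(X,D)$ and every $W\subset V$,
$$\dim W-\dim W^\natural\leq\dim X-\kappa(X,D).$$
In particular, $\dim W\leq \dim X-\kappa(X,D)$ as soon as $\Sigma(W)\neq X$ and $\rk_W\Gamma\leq\dim W-2$ for all irreducible closed $\Gamma\subset\Sigma(W)$.
\end{theorem}

For $D=0$, the last condition says that the critical values of the local maps $X\to W^*$, given by integration, have codimension at least two. Zeros of that kind may thus be ignored.

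All three statements follow from our main theorem. Suppose that $\kappa(X,D)\geq0$. Let $V_0\subset V$ consist of the forms that vanish on the general fibers of the Iitaka fibration of $K_X+D$. For general $x\in X$, let $\mathcal I_x\subset\wedge^\bullet T_x^*X$ be the ideal generated by the conormal space of the fiber through $x$.

\begin{theorem}\label{T:main}
Let $(X,D)$ be a projective log-smooth pair with $\kappa(X,D)\geq 0$, and let $W\subset V_0$ have dimension $k\geq1$. If a log-form $\eta$ restricts to zero on $\Sigma(W)$, then $\eta(x)\in\mathcal I_x^k$ for general $x\in X$.
\end{theorem}

In other words, $\Sigma(W)$ detects every log-form that is detected by the preimage of a general $(k-1)$-dimensional linear section of the Iitaka base.

\begin{remark}\label{R:GMM}
The proof uses a good minimal model of $(X,D)$. That every projective log-canonical pair with pseudo-effective log-canonical divisor has one is a recent theorem of OpenAI. We quote it from the preprint of Z. Hu, Y. Ji and K. Liu \cite[Theorem 1.1]{HJL26}, which gives a shorter proof. It enters only in Lemma \ref{L:existence}, and it is not needed when such a model is otherwise known to exist, for instance when $D=0$ and $X$ is of general type \cite{BCHM}. Wei's proof of the case $j=0$ does not use minimal models.
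\end{remark}

Several refinements of \cite{PS14} concern forms without zeros. B. Church \cite{Ch24} and F. Hao, Z. Wang and L. Zhang \cite{HWZ24} describe the birational structure that such forms impose, S. Pietig \cite{Pi26} treats K\"ahler manifolds, and J. Du, F. Hao, H. Li and Z. Wang \cite{DHLW26} obtain further bounds from exceptional loci. The closest result to Theorem \ref{T:inequality} is due to F. Meng and M. Popa \cite{MP21}. They show that $\kappa(X)=\kappa(F)$ for a fiber space $X\to A$ over an abelian variety, with general fiber $F$, that is smooth away from codimension two in $A$. See also \cite{Op26} for log-smooth fibrations. In Theorem \ref{T:inequality}, the space $W$ need not come from any fibration. Lefschetz theorems for degeneracy loci are known under ampleness assumptions on the bundles \cite{FL81,Db00}, which we do not make. For $\dim W=\dim X$, Theorem \ref{T:general type} follows from Bogomolov--Sommese vanishing.

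The use of Koszul complexes of one-forms goes back to \cite{Zh97,HK05}. Mapping such a complex to that of a branched cover and applying Hodge modules is the method of \cite{PS14}, which builds on \cite{VZ01}. The use of multiplication maps on compactified quasi-abelian varieties is taken from \cite{W17}. What we add is to follow the complex conjugate of $\eta$ through this construction, to recover it by a trace on a suitable minimal model, and to treat its poles by induction on the boundary.

In Section 2, we deduce Theorems \ref{T:Lefschetz} and \ref{T:inequality} from Theorem \ref{T:main}, and give applications and examples. Section 3 collects facts on log-forms and minimal models. In Section 4, we reduce Theorem \ref{T:main} to Claim \ref{C:main} (Main Claim). Section 5 contains the input from Hodge modules, and Section 6 proves the claim.

We work over $\CC$. A \emph{log-smooth pair} is a smooth variety with a reduced simple normal crossing divisor. A normal crossing boundary can be made simple by blowing up strata, under which $\Omega^1_X(\log D)$ pulls back to the new log-cotangent bundle. We follow \cite{KM98} for singularities of pairs. Canonical divisors are always chosen compatibly, and $\PP W$ is the space of lines in $W$.

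\section{Proof of Theorems \ref{T:Lefschetz} and \ref{T:inequality} and applications}
In this section we assume Theorem \ref{T:main}. Put $n=\dim X$ and $\kappa=\kappa(X,D)$. Both theorems are trivial for $\kappa=-\infty$, so let $\kappa\geq0$. If $F$ is the Iitaka fiber through a general point $x$, then
\begin{equation}\label{e:kernel}
V_0=\ker\left(V\to T^*_xF\right).
\end{equation}
This is a consequence of a theorem of Kawamata; see Lemmas \ref{L:existence} and \ref{L:fibers}. In particular, $V_0$ has codimension at most $n-\kappa$ in $V$.

\begin{proof}[Proof of Theorem \ref{T:Lefschetz}]
The space $W\cap V_0$ has dimension $k>j$, and $\Sigma(W\cap V_0)\subset\Sigma(W)$. Since $\mathcal I_x^k$ has no non-zero element of degree $j$, Theorem \ref{T:main} gives the result. Theorem \ref{T:general type} is the case $\kappa=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:inequality}]
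It is enough to show that $W\cap V_0\subset W^\natural$. Suppose that $\theta\in W\cap V_0$ is not in $W^\natural$. Choose a hyperplane $W_1\subset W$ that contains $W^\natural$ but not $\theta$, and put $r=\rk_WX$. The members of $W$ that vanish at a general point of $X$ lie in $W_1$, so $\rk_{W_1}X=r-1$.

Choose $W_2\subset W_1$ with $\dim W_2=\rk_{W_2}X=r-1$. Let $\eta$ be the wedge product of a basis of $W_2$, and let $a=\dim (W_2\cap V_0)$. By (\ref{e:kernel}), $\eta(x)$ lies in $\mathcal I_x^a$ but not in $\mathcal I_x^{a+1}$ for general $x$. Apply Theorem \ref{T:main} to
$$W'=(W_2\cap V_0)\oplus\CC\theta.$$
We get an irreducible closed $\Gamma\subset\Sigma(W')$ such that $\eta$ is non-zero on $T^{\log}_y\Gamma$ for general $y\in\Gamma$. Hence $\rk_W\Gamma\geq r-1$. Some non-zero $\theta'\in W'$ vanishes at $y$, and $\theta'\in W^\natural\subset W_1$ by definition. Then $\theta'\in W'\cap W_1\subset W_2$, which contradicts $\eta(y)\neq0$.
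\end{proof}

The first application is the existence of zeros along the leaves of a foliation.

\begin{coro}\label{C:leaves}
Let $(X,D)$ be a projective log-smooth pair of log-general type, and let $\theta_1,\dots,\theta_j\in V$ satisfy $\eta:=\theta_1\wedge\dots\wedge\theta_j\neq0$. For every $\theta\in V$ there is an irreducible closed $\Gamma\subset X$ such that $\theta\wedge\eta$ vanishes at all points of $\Gamma$, while $\eta$ is non-zero on $T_x^{\log}\Gamma$ for general $x\in\Gamma$.
\end{coro}
\begin{proof}
If $\theta$ is in the span of the $\theta_i$, take $\Gamma=X$. Otherwise apply Theorem \ref{T:general type} to $\eta$ and $W=\langle\theta,\theta_1,\dots,\theta_j\rangle$.
\end{proof}

For $D=0$, this means that $\Gamma$ is generically transverse to the foliation $\theta_1=\dots=\theta_j=0$. Thus $\theta$ has a zero on every leaf that meets a certain non-empty Euclidean open set, whether or not the leaves are algebraic.

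\begin{coro}\label{C:cohomology}
Let $D=0$ and $j<\dim W-(n-\kappa)$. The kernel of $H^j(X,\QQ)\to H^j(\Sigma(W),\QQ)$ is a Hodge structure with no part of type $(j,0)$. In particular, it is zero if $j=1$, and it consists of divisor classes if $j=2$.
\end{coro}
\begin{proof}
A holomorphic form whose class dies on $\Sigma(W)$ is exact, hence zero, on a resolution of each subvariety of $\Sigma(W)$. Now apply Theorem \ref{T:Lefschetz}.
\end{proof}

\begin{remark}\label{R:sharp}
Let $X=C_1\times\dots\times C_\kappa\times A$, where the $C_i$ are curves of genus at least two and $A$ is an abelian variety. For $e\leq\kappa$, let $W$ be spanned by the one-forms on $A$ and by non-zero one-forms $\theta_i$ on $C_i$, $1\leq i\leq e$. Then $\theta_1\wedge\dots\wedge\theta_e$ has degree $\dim W-(n-\kappa)$ and restricts to zero on $\Sigma(W)$. Also $W^\natural=\langle\theta_1,\dots,\theta_e\rangle$. So Theorems \ref{T:Lefschetz} and \ref{T:inequality} are sharp.
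\end{remark}

\begin{remark}\label{R:topology}
The kernel in Corollary \ref{C:cohomology} can be non-zero. Let $X=S_1\times S_2$, where $S_i$ is a smooth ample divisor in an abelian threefold $A_i$. Let $W$ be the graph of an isomorphism $H^0(\Omega^1_{A_1})\to H^0(\Omega^1_{A_2})$. Then $\Sigma(W)$ is the locus where the two Gauss maps to $\PP W=\PP^2$ agree. The Gauss map of $S_i$ pulls $\OO(1)$ back to $K_{S_i}$, so $c_1(K_{S_1})-c_1(K_{S_2})$ dies on $\Sigma(W)$, although $2<\dim W$.
\end{remark}

\begin{remark}
When $D\neq0$, it is not enough to test the components of $\Sigma$ in Definition \ref{D:restriction}. For $X=\PP^2$ and $D=\{xyz(x+y+z)=0\}$, every line is $\Sigma(W)$ for some pencil $W$. The form $d\log(x/y)$ vanishes along the line $x=y$, and it is detected by the point $\Gamma=[0:0:1]$ of that line.
\end{remark}

\section{Log-forms on minimal models}
We need a notion of minimal model that passes to boundary components. A boundary has \emph{standard coefficients} if they lie in $\{1-1/m\mid m\geq1\}\cup\{1\}$.

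\begin{definition}\label{D:model}
A \emph{model} of a projective log-smooth pair $(X,D)$ consists of a projective dlt pair $(X',\Delta)$ with standard coefficients, a birational map $X\dashrightarrow X'$, and a morphism $\pi:X'\to\PP$ to a projective space, with the following properties.
\begin{enumerate}
\item $K_{X'}+\Delta$ is $\QQ$-linearly equivalent to a positive multiple of $\pi^*\OO(1)$.
\item On a common resolution $\alpha:\tilde X\to X$, $\beta:\tilde X\to X'$, the divisor
$$N=\alpha^*(K_X+D)-\beta^*(K_{X'}+\Delta)$$
is effective. For each $w\notin\Supp N$, the birational map is an isomorphism of pairs between neighborhoods of $\alpha(w)$ and $\beta(w)$.
\end{enumerate}
A log-form on $(X,D)$ is \emph{adapted} if on $X'$ it has poles only along components of $\lfloor\Delta\rfloor$.
\end{definition}

By the \emph{fibers} of a model we mean those of the Stein factorization of $\pi$. For a general linear subspace $\Lambda\subset\PP$, a subscript $\Lambda$ denotes the preimage of $\Lambda$ in any variety over $\PP$.

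\begin{lemma}\label{L:existence}
If $\kappa(X,D)\geq0$, there is a model for which every log-form is adapted and the Stein factorization of $\pi$ is the Iitaka fibration.
\end{lemma}
\begin{proof}
By Remark \ref{R:GMM} and \cite[Theorem 1.9]{Bi12}, a $(K_X+D)$-MMP with scaling of an ample divisor ends with a dlt pair $(X',\Delta)$ such that $K_{X'}+\Delta$ is semi-ample. Here $\Delta$ is the push-forward of $D$, and no divisor is extracted, so all log-forms are adapted. Discrepancies do not decrease, and they increase for each valuation whose center lies in the exceptional locus of some step \cite[Lemma 3.38]{KM98}. Applying this to the blow-up of $w$ gives (2).
\end{proof}

\begin{lemma}\label{L:boundary}
Let $S'$ be a component of $\lfloor\Delta\rfloor$ in a model. It is the strict transform of a component $S$ of $D$. With the boundaries given by adjunction, $(S',\Delta_{S'})$ is a model of $(S,D_S)$. If $\eta$ is adapted, then so is $\Res_S\eta$, and so is $\eta|_S$ when $\Res_S\eta=0$.
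\end{lemma}
\begin{proof}
Choose $\tilde X$ so that the strict transform $\tilde S$ of $S'$ is smooth. As $(X,D)$ is log-canonical and $N\geq0$, we have $\tilde S\not\subset\Supp N$. This gives $S$. The pair $(S',\Delta_{S'})$ is dlt with standard coefficients by adjunction \cite[Chapters 3--4]{Ko13}, and it satisfies (2) with the divisor $N|_{\tilde S}$.

Consider a general point of a prime divisor of $S'$ that is not in $\lfloor\Delta_{S'}\rfloor$. The pair $(X',\Delta)$ is plt there. Analytically, $(X',S')$ is then the quotient of a smooth germ with a smooth divisor by a cyclic group acting freely in codimension one \cite[\S\S9, 11]{GKKP11}. The lift of $\eta$ has at most a log pole along that divisor and no other pole. Its residue, or its restriction, is an invariant holomorphic form, and so it descends to a holomorphic form on $S'$.
\end{proof}

\begin{lemma}\label{L:fibers}
Let $x$ be a general point of a model, and $F$ the fiber through $x$. Every adapted one-form that is zero on $T_xF$ vanishes on all general fibers.
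\end{lemma}
\begin{proof}
We have $K_F+\Delta_F\sim_\QQ0$. Since the coefficients are standard, the associated cyclic cover $\hat F\to F$ is crepant for the reduced boundary $\hat\Delta$ lying over $\lfloor\Delta_F\rfloor$. So $(\hat F,\hat\Delta)$ is log-canonical, and the smooth locus of $\hat F\setminus\hat\Delta$ has log-Kodaira dimension zero. Its quasi-Albanese map is dominant by \cite[Theorem 28]{Ka81}. Hence linearly independent log-one-forms on it remain independent at a general point. Adapted one-forms pull back to such forms, so one that is zero on $T_xF$ is zero on $F$.

A log-one-form on a smooth variety is zero if and only if its cohomology class is zero \cite{De71}. Since a dense open subset of $X'$ is a topological fiber bundle over its image, the space of adapted one-forms that vanish on $F$ is the same for all general $F$.
\end{proof}

We also use the following extension theorem. If a normal variety has rational singularities, for example if it carries a dlt pair, then holomorphic forms on its smooth locus extend to any resolution \cite{KS21}; see \cite{GKKP11} for the klt case.

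Finally, a log-form $\eta$ of degree $j$ is closed \cite{De71}, so it has a class $[\eta]\in H^j(X\setminus D,\CC)$. Let $\gamma(\eta)$ be the image of the complex conjugate of $[\eta]$ under
$$H^j(X\setminus D,\CC)=\HH^j\left(X,\Omega_X^\bullet(\log D)\right)\to H^j(X,\OO_X).$$
This commutes with pull-back by morphisms of log-smooth pairs. If $\eta$ has no poles, then $\gamma(\eta)$ is the Dolbeault class of $\bar\eta$, which is zero only for $\eta=0$.

\begin{lemma}\label{L:conjugate}
If $\eta$ restricts to zero on a closed algebraic subset $\Sigma$, then $\gamma(\eta)$ is zero on a Euclidean neighborhood of $\Sigma$.
\end{lemma}
\begin{proof}
We may assume that $\Sigma\neq X$. Take a log-resolution $\mu:\hat X\to X$ such that $G=\mu^{-1}\Sigma$ is a divisor and $\hat D=G\cup\mu^{-1}D$ has simple normal crossings. At a general point $z$ of a component $G_1$ of $G$, the log-differential of $\mu$ sends $T_{\hat X}(-\log\hat D)|_z$ into $T^{\log}_{\mu(z)}\mu(G_1)$. Therefore $\mu^*\eta$ is a closed section of the subcomplex
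$$\Omega^\bullet_{\hat X}(\log\hat D)(-G)\subset\Omega_{\hat X}^\bullet(\log\mu^{-1}D).$$
This subcomplex is analytically exact at the points of $G$. Indeed, if a coordinate $t$ defines a component of $G$, the Lie derivative along $t\partial_t$ is both invertible and homotopic to zero on it.

It follows that $[\eta]$ dies on $\mu^{-1}(\mathcal U\setminus D)$ for some neighborhood $\mathcal U$ of $\Sigma$. Pull-back by a proper modification of manifolds is injective on cohomology. So $[\eta]$ and its conjugate die on $\mathcal U\setminus D$, and $\gamma(\eta)$ dies on $\mathcal U$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}
\begin{proof}
\emph{Step 0.}
We prove the following statement by induction on $\dim X$.
\begin{itemize}
\item[$(*)$] Fix a model of $(X,D)$. Let $W$ be a space of adapted one-forms that vanish on the general fibers, with $\dim W=k\geq1$. Let $\eta$ be an adapted log-form that restricts to zero on $\Sigma(W)$. If $\Lambda$ is general and $a:=\dim(\Lambda\cap\pi(X'))<k$, then $\eta$ vanishes as a form on $X'_\Lambda$.
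\end{itemize}
To deduce the theorem, use the model of Lemma \ref{L:existence}. If $k>\kappa(X,D)$, we take $\Lambda=\PP$ and get $\eta=0$. Otherwise we take $a=k-1$. Then, for general $x$, the form $\eta(x)$ is zero on the preimage of a general $(k-1)$-plane in $T_{\pi(x)}\pi(X')$, and hence on the preimage of every such plane. This says that $\eta(x)\in\mathcal I^k_x$.

In dimension zero, $(*)$ is vacuous. We may also assume that $X'_\Lambda\neq\emptyset$.

\emph{Step 1.}
Let $S'$ and $S$ be as in Lemma \ref{L:boundary}, and let $c$ be the codimension of $\pi(S')$ in $\pi(X')$. Let $W(S)\subset W$ consist of the forms that have no residue along $S$ and vanish on the general fibers of $S'$. We show that
\begin{equation}\label{e:count}
\dim W(S)\geq k-c.
\end{equation}
Take a general $\Lambda'$ with $\dim(\Lambda'\cap\pi(X'))=c$. Then $S'_{\Lambda'}$ is a non-empty finite union of general fibers of $S'$. Let $F$ be one of them and $x\in F$ a general point. Near $x$, the variety $X'_{\Lambda'}$ is smooth and meets $S'$ transversally along $F$.

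The fibers of $X'$ have codimension $c$ in $X'_{\Lambda'}$, so the wedge product of any $c+1$ members of $W$ is zero on $X'_{\Lambda'}$. Hence the map
$$W\to\Omega^1_{X'_{\Lambda'}}(\log F)\big|_x$$
has rank at most $c$. Let $\theta$ be in its kernel. The residue of $\theta$ along $S$ is a constant that vanishes at $x$, so it is zero. The form $\theta|_S$ is adapted and is zero on $T_xF$. Thus $\theta\in W(S)$ by Lemma \ref{L:fibers}, and (\ref{e:count}) follows.

\emph{Step 2.}
We show that $\Res_S\eta$ vanishes on $S'_\Lambda$. If $c>a$, then $S'_\Lambda$ is empty, so let $c\leq a$. If $W(S)$ does not inject into $H^0(S,\Omega_S^1(\log D_S))$, then $S\subset\Sigma(W)$ and $\Res_S\eta=0$.

Otherwise we regard $W(S)$ as a space of forms on $S$. Its degeneracy locus lies in $\Sigma(W)\cap S$. The form $\Res_S\eta$ restricts to zero on that set. Indeed, for $\Gamma\subset S$, the space $T^{\log}_x\Gamma$ computed in $(S,D_S)$ is the quotient of the one computed in $(X,D)$ by $t\partial_t$, where $t$ is a local equation of $S$, and the residue is contraction with this vector. By (\ref{e:count}),
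$$\dim(\Lambda\cap\pi(S'))=a-c<\dim W(S).$$
So Lemma \ref{L:boundary} and the induction hypothesis give the assertion.

\emph{Step 3.}
By Bertini's theorem, $X'_\Lambda$ carries a dlt pair. Outside a subset of codimension two, it lies in the smooth locus of $X'$ and is transverse to $\lfloor\Delta\rfloor$. Since $\eta$ is adapted, Step 2 shows that its restriction to $X'_\Lambda$ has no pole in codimension one. By the extension theorem, $\eta$ pulls back to a holomorphic form $\eta_\Lambda$ on the resolution $\tilde X_\Lambda$. Here we choose $\tilde X$ so that $\alpha^{-1}D$ has simple normal crossings.

\begin{claim}[Main Claim]\label{C:main}
Let the model, $W$ and $\Lambda$ be as in $(*)$. If $u\in H^j(X,\OO_X)$ is zero on a Euclidean neighborhood of $\Sigma(W)$, then its pull-back to $\tilde X_\Lambda$ is zero.
\end{claim}

By Lemma \ref{L:conjugate}, the claim applies to $u=\gamma(\eta)$. It gives $\gamma(\eta_\Lambda)=0$. As $\eta_\Lambda$ has no poles, we conclude that $\eta_\Lambda=0$.
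\end{proof}

\section{Direct images of mixed Hodge modules and Koszul complexes}
Let $(Y,E)$ be a projective log-smooth pair of dimension $n$, and $g:Y\to M$ a morphism to a smooth projective variety. Put $\mathfrak A=\Sym T_M$. Let $C$ be the complex of graded $g^*\mathfrak A$-modules with
$$C^{-i}=\Omega_Y^{n-i}(\log E)\otimes g^*\mathfrak A(-i),\qquad 0\leq i\leq n,$$
whose differential is the product with $dg\in H^0(\Omega^1_Y\otimes g^*T_M)$. We use two results of M. Saito, stated for right $\mathscr D$-modules.

\begin{theorem}[\cite{Sa90}]\label{T:Saito}
\begin{enumerate}
\item Up to a shift of the grading, $R^bg_*C$ is $\Gr^F$ of the mixed Hodge module $\mathcal H^bg_+\omega_Y(*E)$.
\item For an algebraic mixed Hodge module $\mathcal M$ and an ample line bundle $\mathcal B$ on $M$,
$$\HH^q\left(M,(\Gr^F\mathcal M\Lotimes_{\mathfrak A}\OO_M)\otimes\mathcal B^{-1}\right)=0\quad\text{for }q<0.$$
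\end{enumerate}
\end{theorem}

Part (1) combines the logarithmic resolution of $\omega_Y(*E)$ with the strictness of direct images \cite[3.11, 2.14]{Sa90}. Part (2) is Kodaira--Saito vanishing \cite[2.33]{Sa90}, since $\Gr^F\mathcal M\Lotimes_{\mathfrak A}\OO_M$ is the graded de Rham complex.

Now let $\mathcal A$ be an ample and $\mathcal L$ a nef line bundle on $M$. Let $W\to H^0(M,\Omega^1_M\otimes\mathcal L)$ be a linear map, with $\dim W=k\geq1$. Wedge product with the tautological form defines a complex $\mathcal K_Y$ on $Y\times\PP W$, with terms
$$\mathcal K_Y^{-i}=\left(\Omega_Y^{n-i}(\log E)\otimes g^*(\mathcal A\otimes\mathcal L^i)^{-1}\right)\boxtimes\OO(-i).$$
Put $\mathcal F=\omega_Y(E)\otimes g^*\mathcal A^{-1}$, so that $\mathcal K_Y^0=\mathcal F\boxtimes\OO$.

\begin{prop}\label{P:Koszul}
Suppose that $v\in H^j(Y,\mathcal F)$ maps to zero in $\HH^j(Y\times\PP W,\mathcal K_Y)$. Then $v$ restricts to zero on every closed subscheme $Y_1\subset Y$ with $\dim g(Y_1)<k$.
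\end{prop}
\begin{proof}
Put $\mathfrak S=\Sym(W^*\otimes\mathcal L)$. It is a graded $\mathfrak A$-algebra, and its relative Proj is $p:M\times\PP W\to M$. For a complex $\mathcal G$ of graded $\mathfrak A$-modules, let $\Phi(\mathcal G)$ be the complex on $M\times\PP W$ associated with $\mathcal G\Lotimes_{\mathfrak A}\mathfrak S$. By the projection formula,
$$\Phi(\mathbf Rg_*C)\otimes p^*\mathcal A^{-1}\simeq\mathbf R(g\times\mathrm{id})_*\mathcal K_Y.$$

The local cohomology of $\mathfrak S$ along its irrelevant ideal is a single module $\mathcal J$, in cohomological degree $k$. We have $\mathcal J=\bigoplus_{i\geq k}\mathcal J_{-i}$, where $\mathcal J_{-i}$ is a direct sum of copies of $\mathcal L^{-i}$. If $\mathcal G$ has no negatively graded part, then $(\mathcal G\Lotimes_{\mathfrak A}\mathfrak S)_0=\mathcal G_0$. So the local cohomology triangle in degree zero reads
\begin{equation}\label{e:triangle}
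(\mathcal G\Lotimes_{\mathfrak A}\mathcal J)_0[-k]\to\mathcal G_0\to\mathbf Rp_*\Phi(\mathcal G)\xrightarrow{+1}.
\end{equation}

Take $\mathcal G=\tau_{>j-k}\mathbf Rg_*C$, so that $\mathcal G_0\otimes\mathcal A^{-1}=\tau_{>j-k}\mathbf Rg_*\mathcal F$. We claim that
\begin{equation}\label{e:vanishing}
\HH^{j-k}\left(M,(\mathcal G\Lotimes_{\mathfrak A}\mathcal J)_0\otimes\mathcal A^{-1}\right)=0.
\end{equation}
Filter $\mathcal G$ by its truncations, and write $\mathcal J$ as the increasing union of its submodules $\mathcal J_{\geq-i}$. Cohomology commutes with this union. So it suffices to see that
$$\HH^{j-k-b}\left(M,(R^bg_*C\Lotimes_{\mathfrak A}\OO_M)_i\otimes(\mathcal A\otimes\mathcal L^i)^{-1}\right)=0$$
for $b>j-k$ and $i\geq k$. This is Theorem \ref{T:Saito}, because $\mathcal A\otimes\mathcal L^i$ is ample.

By hypothesis, $v$ dies in $\HH^j(M,\mathbf Rp_*\Phi(\mathcal G)\otimes\mathcal A^{-1})$. By (\ref{e:triangle}) and (\ref{e:vanishing}), it dies in $\HH^j(M,\tau_{>j-k}\mathbf Rg_*\mathcal F)$, so it comes from $\HH^j(M,\tau_{\leq j-k}\mathbf Rg_*\mathcal F)$. Its restriction to $Y_1$ then comes from $\HH^j(M,\tau_{\leq j-k}\mathbf Rg_*(\mathcal F|_{Y_1}))$. This group is zero, since the complex is supported in dimension less than $k$.
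\end{proof}

\section{A covering construction and the proof of the claim}
\begin{proof}[Proof of Claim \ref{C:main} (Main Claim)]
Put $n=\dim X$. Let $X'\to Z$ be the Stein factorization of $\pi$. Then $K_{X'}+\Delta$ is $\QQ$-linearly equivalent to the pull-back of an ample $\QQ$-divisor $A$ on $Z$. Let $Z_0\subset Z$ be the union of the images of the lc centers of $(X',\Delta)$ that do not dominate $Z$, and put $Z^\circ=Z\setminus Z_0$.

\emph{Step 1.}
We construct a projective pair $(X'',\Delta'')$ over $Z$, crepant birational to $(X',\Delta)$, with $X''$ being $\QQ$-factorial and klt and $\Delta''\geq0$, such that:
\begin{enumerate}
\item[(a)] $\Supp\Delta''$ contains the preimage of $Z_0$;
\item[(b)] if a divisorial valuation $\nu$ has its center on $X$ inside $D$, and $\nu(N)=0$, then its center on $X''$ is inside $\Supp\Delta''$.
\end{enumerate}

A small $\QQ$-factorialization $(X_1,\Delta_1)$ of $(X',\Delta)$ is an isomorphism over the smooth locus, so it satisfies (b) by Definition \ref{D:model}(2). Take a $\QQ$-factorial dlt modification $(X_2,\Delta_2)\to(X_1,\Delta_1)$ on which there is a component of $\lfloor\Delta_2\rfloor$ over each lc center of $(X',\Delta)$; see \cite[Corollary 1.4.3]{BCHM} and \cite[\S1.4]{Ko13}. As $X_1$ is $\QQ$-factorial, $\Supp\Delta_2$ is the preimage of $\Supp\Delta_1$. Hence (b) still holds.

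Let $B$ be the sum of the components of $\lfloor\Delta_2\rfloor$ that do not dominate $Z$. Its image is $Z_0$. Since $K_{X_2}+\Delta_2\sim_\QQ0$ over $Z$, a $(K_{X_2}+\Delta_2-B)$-MMP over $Z$ with ample scaling terminates \cite[Theorem 1.1]{Bi12}. It cannot end with a Mori fiber space, because $B$ misses the general fiber. Let $X''$ be its outcome, and $\Delta''$, $B''$ the push-forwards. Then $(X'',\Delta'')$ is crepant to $(X_2,\Delta_2)$, and $-B''$ is nef over $Z$.

By \cite[Lemma 3.38]{KM98}, we have $\nu(B'')\geq\nu(B)$ for all $\nu$, with strict inequality unless $X_2\dashrightarrow X''$ is an isomorphism at the generic point of the center of $\nu$. This preserves (b), and it shows that the image of $B''$ contains $Z_0$. A connected fiber that meets $\Supp B''$ lies inside it, since otherwise it would contain a curve of positive degree on $B''$. This proves (a).

\emph{Step 2.}
We show that $W$ is pulled back from invariant forms by a morphism $Z^\circ\to T$ to a quasi-abelian variety.

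The forms in $W$ vanish on the general fibers, so they have no residue along the components of $\lfloor\Delta\rfloor$ that dominate $Z$. Being adapted, they are holomorphic on the preimage $\tilde X^\circ\subset\tilde X$ of $Z^\circ$, by the extension theorem. They are logarithmic at infinity, so they come from the quasi-Albanese variety of $\tilde X^\circ$ \cite{Ii76}. Let $T$ be its quotient by the largest connected algebraic subgroup on which $W$ vanishes. The differences of points of a general fiber generate a connected algebraic subgroup on which $W$ vanishes. So $\tilde X^\circ\to T$ contracts the general fibers and induces a rational map $Z^\circ\dashrightarrow T$.

By the canonical bundle formula \cite{FG14}, $Z^\circ$ carries a generalized klt pair, so it has rational singularities. Hence the induced map from $Z^\circ$ to the abelian quotient of $T$ is a morphism. Each fiber of $\tilde X^\circ\to Z^\circ$ is then mapped into an affine subvariety of $T$, and so to a point. As $Z^\circ$ is normal, $Z^\circ\to T$ is a morphism.

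\emph{Step 3.}
Let $(P,L)$ be the projective-space-bundle compactification of $T$, as in \cite{W17}. Multiplication by $e\geq1$ extends to a finite morphism $[e]:P\to P$ with $[e]^*L=eL$. The divisor $L$ is nef, because its components are numerically equivalent and have no common point. Let $H$ be the pull-back of a symmetric ample divisor on the abelian quotient, chosen so that $L+H$ is ample. Then $[e]^*H\sim e^2H$.

By \cite[5.7.12]{RG71}, there is a blow-up $\tilde Z\to Z$ of an ideal with zero set $Z_0$ such that $Z^\circ\to T$ extends to $h:\tilde Z\to P$. Let $Q$ be the exceptional Cartier divisor. Its support is the preimage of $Z_0$, so it contains that of $h^*L$. Replace $\tilde X$ by a higher resolution that also maps to $X''$ and $\tilde Z$; this does not affect the claim. From now on, we omit pull-back signs when comparing $\QQ$-Cartier divisors on a variety that dominates those on which they are defined.

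By (a), we can choose a rational $\epsilon>0$ such that $A-\epsilon Q$ is ample on $\tilde Z$ and $2\epsilon Q\leq\Delta''$ on $\tilde X$. Then choose $e$ so large that $\frac ne h^*L\leq\epsilon Q$ and
$$A_1=A-\epsilon Q-\tfrac{n+1}{e}h^*L-\tfrac1{e^2}h^*H$$
is ample. Embed $\tilde Z$ in a projective space $\PP'$ by a multiple $mA_1$, and hence in $M=\PP'\times P$. Let $\rho:M\to M$ be the product of the $m$-th power map on coordinates and $[e]$. Put
$$\mathcal A=\OO(1)\boxtimes\OO(L+H),\qquad \mathcal L=\OO\boxtimes\OO(L).$$
These are ample and nef, respectively.

Choose a generically finite surjection $Y\to\tilde X$ from a smooth projective variety such that $Y\to\tilde Z\subset M$ factors as $\rho\circ g$. The divisor $L_Y=g^*L$ equals $\frac1eh^*L$, and $g^*\mathcal A\sim_\QQ A-\epsilon Q-nL_Y$. Therefore, on $Y$,
\begin{equation}\label{e:root}
K_X+D\sim_\QQ g^*\mathcal A+nL_Y+R,\qquad R:=N+\epsilon Q\geq0.
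\end{equation}
After a further finite cover and a resolution, we may assume that $N$, $\epsilon Q$ and $\Delta''$ are integral on $Y$, that (\ref{e:root}) is a linear equivalence, and that the preimage of $D$ has simple normal crossing support. Let $E$ be the sum of the components of that preimage that are not in $\Supp R$.

\emph{Step 4.}
Let $\ell$ be the section of $\mathcal L$ that defines $L$. If $\theta\in W$ comes from the invariant form $\theta_T$, then $e\ell\theta_T$ is a section of $\Omega^1_M\otimes\mathcal L$ whose pull-back by $g$ is $(g^*\ell)\theta$. This puts us in the setting of Section 5.

Let $\mathcal K_X$ be the Koszul complex of the tautological form on $X\times\PP W$, with
$$\mathcal K_X^{-i}=\left(\Omega_X^{n-i}(\log D)\otimes\omega_X(D)^{-1}\right)\boxtimes\OO(-i).$$
It has $\mathcal K^0_X=\OO$, and it is exact away from $\Sigma(W)\times\PP W$. By GAGA, its hypercohomology can be computed on any Euclidean neighborhood of that set. Hence $u$ maps to zero in $\HH^j(X\times\PP W,\mathcal K_X)$.

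Let $s$ be the section with divisor $R$ given by (\ref{e:root}). Pulling back forms and multiplying by $s\,(g^*\ell)^{n-i}$ in degree $-i$ defines a morphism of complexes from the pull-back of $\mathcal K_X$ to $\mathcal K_Y$. Indeed, $s$ cancels the log poles that are not along $E$, and the powers of $g^*\ell$ match the two differentials. In degree zero, this morphism is the inclusion $\OO_Y\to\mathcal F=\OO_Y(G)$, where
\begin{align*}
G&=K_Y+E-(K_X+D)+R+nL_Y\\
&=(K_Y-K_{X''})-\Delta''+E+\epsilon Q+nL_Y
\end{align*}
is effective. So the image $v\in H^j(Y,\OO_Y(G))$ of $u$ satisfies the hypothesis of Proposition \ref{P:Koszul}.

The set $g(Y_\Lambda)$ is finite over $\tilde Z_\Lambda$. The latter has dimension less than $k$, because $\tilde Z\to\PP$ is generically finite onto $\pi(X')$ and $\Lambda$ is general. We conclude that
\begin{equation}\label{e:zero}
v|_{Y_\Lambda}=0.
\end{equation}

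\emph{Step 5.}
It remains to recover $u$ from $v$. The divisor $K_{Y/X''}=K_Y-K_{X''}$ is integral, and we claim that $G\leq K_{Y/X''}$. This amounts to
$$E+\epsilon Q+nL_Y\leq\Delta''\quad\text{on }Y.$$
A component of $E$ has coefficient zero in $N$, $Q$ and $L_Y$. By (b), its coefficient in the integral divisor $\Delta''$ is at least one. Along any other prime divisor, we use $\epsilon Q+nL_Y\leq2\epsilon Q\leq\Delta''$. This proves the inequality.

Let $\psi:Y\to X''$ be the natural morphism. It is generically finite, so $R^q\psi_*\OO_Y(K_{Y/X''})=0$ for $q>0$ by relative Kawamata--Viehweg vanishing. Away from a subset of codimension two in $X''$, the morphism $\psi$ is finite and $K_{Y/X''}$ is its ramification divisor. As $X''$ is normal, the trace of function fields maps $\psi_*\OO_Y(K_{Y/X''})$ to $\OO_{X''}$. Thus the composition
$$\OO_{X''}\to\mathbf R\psi_*\OO_Y(G)\to\mathbf R\psi_*\OO_Y(K_{Y/X''})\to\OO_{X''}$$
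is multiplication by $\deg\psi$, and the first arrow has a left inverse.

The equations of $\Lambda$ form a regular sequence on both $X''$ and $Y$. Tensoring with their Koszul complex, we see that
$$H^j\left(X''_\Lambda,\OO_{X''_\Lambda}\right)\to H^j\left(Y_\Lambda,\OO_Y(G)|_{Y_\Lambda}\right)$$
is injective. Since $X''$ has rational singularities, we may regard $u$ as an element of $H^j(X'',\OO_{X''})=H^j(\tilde X,\OO_{\tilde X})$. By (\ref{e:zero}), it restricts to zero on $X''_\Lambda$, and hence its pull-back to $\tilde X_\Lambda$ is zero.
\end{proof}

\end{document}
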